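# The $D(D_n)$-anyon chain: pairing rules and complete conformal spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic chains of anyons based on the Drinfeld double of the dihedral group $D_n$, $n$ odd, are reduced exactly to pairs of twisted Fateev–Zamolodchikov clock chains. This gives the pairing rules of the fusion path model, left open by Finch and Frahm for $n=3$, and derives their conjectured Bethe equations. For every odd prime $n$ and every dihedral twist, the entire low energy spectrum of the antiferromagnetic clock chain is then shown to converge, with multiplicities, to that of a rational free boson. The proof uses no string hypothesis, no assumption on the zeros of eigenvalues and no numerical input. When both couplings are antiferromagnetic, the fusion path chain is found to be described by the diagonal $Z_2$ orbifold of two such bosons.

**Contents.** 1 Introduction · 2 The Model and its Reduction to Clock Chains · 3 Functional Relations and Exact Results for the Clock Chain · 4 Excitations and Operator Content · 5 Discussion · Appendices A, B

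## 1 Introduction

Non-Abelian anyons are quasi-particles of two-dimensional phases with topological order, and chains are the simplest setting in which their collective states can be studied [1]. Many such chains are critical and some are integrable. Even then, the conformal field theory is usually identified from a few levels: root configurations are read off from small systems, continued to large ones, and compared with a table of conformal weights. This procedure cannot show that no level has been missed.

Finch and Frahm [2], following [3], carried out such an analysis for the $D(D_3)$ chain
$$\mathcal H_\theta=\cos\theta\,\mathcal H^{(1)}+\sin\theta\,\mathcal H^{(2)} .$$
They found two sectors, each a $Z_4$ parafermion or a three-state Potts theory according to the sign of its coupling. For the periodic fusion path chain they conjectured Bethe equations. They left open which levels of the two sectors pair, whether their list of operators is complete, and what the degeneracies at $\theta=0$ are.

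The model extends to $D(D_n)$ [4], where it is related to the Fateev–Zamolodchikov (FZ) chain [5]. For the antiferromagnetic FZ chain, Kedem and McCoy [6] obtained the characters at $n=3$, and Albertini [7] obtained $c=1$ for odd $n$. Both works rest on a conjectured classification of Bethe roots. Finch, Flohr and Frahm [8] identified rational theories for $n=3,5,7$ from finite size data. Rigorous results on related models concern selected families of Bethe states of the XXZ chain [9] or the six-vertex height function [10].

In this paper we determine the pairing rules for all odd $n$ and all $\theta$. For all odd primes $n$ and $0\le\theta\le\pi/2$ we prove the complete operator content of the periodic chains of even length. Section 2 reduces the anyon chains to clock chains. Section 3 derives functional relations and estimates for all their eigenvalues. In Section 4 a sum rule fixes the conformal weights modulo integers, and rotation of the lattice then fixes their multiplicities.

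Several tools come from earlier work. The reduction in Section 2 is an explicit case of the gauging of categorical symmetries [11]. The functional relations are of the type found in [12, 13]. The contraction property of the integral equations was used in [14], and the dilogarithm calculation follows [15]. The Serre–Stark theorem [16] was applied to $c=1$ partition functions by Kiritsis [17].

## 2 The Model and its Reduction to Clock Chains

Throughout, $n\ge3$ is odd, the number of anyons is $L=2N$, and
$$d=\frac{n-1}2,\quad \gamma=\frac\pi n,\quad \varepsilon=e^{i\gamma/2},\quad \omega=\varepsilon^4,\quad v=\frac n{n-1},\quad \beta=\frac{\pi}{2n-2}.$$
In $\mathbb Z_n$ and in exponents of $\omega$, division by $2$ is modulo $n$. In particular $p:=\omega^{1/2}=-\varepsilon^2$.

### 2.1 Representations and local Hamiltonians

The group $D_n$ consists of the maps $y\mapsto\pm y+m$ of $\mathbb Z_n$. We write $\mathsf C$ for $y\mapsto -y$. A module of $D(D_n)$ is a $D_n$-module with a compatible grading by group elements, called fluxes. The irreps are as follows.

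- The irreps $\mathfrak g_\pm$ have a basis $|y\rangle$, $y\in\mathbb Z_n$, with flux the reflection about $y$. The unit translation acts as $X|y\rangle=|y+1\rangle$, and $\mathsf C|y\rangle=\pm|{-y}\rangle$.
- For $x=(m,k)\in\mathbb Z_n^2$, let $1_x$ be a vector with flux the translation by $2m$, on which the unit translation acts as $\omega^k$. For $x\ne0$, $\mathsf C$ exchanges $1_{\pm x}$, and these span an irrep $[x]$. For $x=0$ there are two one-dimensional irreps, with $\mathsf C=\pm1$.

The maps
$$\iota_x|y\rangle=\omega^{k(y-m/2)}\,1_x\otimes|y-m\rangle,\qquad \jmath_x1_x=n^{-1/2}\sum_y\omega^{-ky}\,|y+\tfrac m2,\,y-\tfrac m2\rangle$$
respect fluxes and translations. Conjugation by $\mathsf C$ replaces $x$ by $-x$.

Each site carries $\mathfrak g_+$. On two sites put
$$u^{(1,2)}=\omega^{y_1-y_2}(X\otimes X)^{\pm1/2},\qquad h^{(r)}=f(u^{(r)}),\qquad f(u)=\frac12\sum_{j=1}^{n-1}\frac{u^j}{\sin j\gamma}.\tag{1}$$
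In the channel $\jmath_x1_x$ the eigenvalue of $u^{(r)}$ is $\omega^{x^{(r)}}$, where $x^{(1,2)}=m\pm k/2$. Since $f(u)=f(u^{-1})$, both $h^{(r)}$ commute with $D(D_n)$. Their sums along the chain are $\mathcal H^{(1)}$ and $\mathcal H^{(2)}$. This is the model of [4] at the root of unity of the original FZ weights. For $n=3$ it is the model of [2], with the same normalisation.

We compare it with the antiferromagnetic clock chain
$$H_b=\sum_{j=1}^N\big[f(X_j)+f(\omega^{\sigma_{j+1}-\sigma_j})\big],\qquad \sigma_j\in\mathbb Z_n,\quad\sigma_{N+1}=b(\sigma_1),\quad b\in D_n .$$
If $b$ is the translation by $g$, we put $\eta=1$ and call the subspace $\prod_jX_j=\omega^k$ the sector $(g,k)$. Every reflection is conjugate to $b=\mathsf C$, for which we put $\eta=-1$.

### 2.2 Periodic spin chain

Let $N\geq2$. The families $u^{(1)}_i$ and $u^{(2)}_i$ commute with each other. Each obeys the exchange relations of $X_1,\omega^{\sigma_2-\sigma_1},X_2,\dots$, up to inversion of alternate generators. If the products of $u_i^{(1)}$ over odd and even $i$ are $\omega^k$ and $\omega^g$, those of $u_i^{(2)}$ are $\omega^{-g}$ and $\omega^{-k}$.

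Each pair $(g,k)$ occurs on a subspace of dimension $n^{L-2}$. This is the dimension of the unique irrep of the two families with these central values. The spectrum of a clock sector is unchanged by signs of $g,k$ and by their exchange. Hence the joint spectrum of $\mathcal H^{(1)},\mathcal H^{(2)}$ consists of all pairs of levels from the same sector $(g,k)$, each sector being counted once.

### 2.3 Periodic fusion path chain

The labels of a closed fusion path alternate between $\mathfrak g_\pm$ and the other irreps. The two ways of alternating give equivalent invariant subspaces, and we treat one of them. A path is a sequence $([x_1],\mathfrak g_{\alpha_1},\dots,[x_N],\mathfrak g_{\alpha_N})$, with $\alpha_0=\alpha_N$ and a fixed representative of each pair $\pm x$. The label $x_j=0$ requires $\alpha_{j-1}=\alpha_j$ and denotes the one-dimensional irrep of that sign.

The fusion vertices are
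$$\tfrac1{\sqrt2}(\iota_x+\alpha\iota_{-x}):\ \mathfrak g_\alpha\to[x]\otimes\mathfrak g_+,\qquad \jmath_x\oplus\alpha\jmath_{-x}:\ [x]\to\mathfrak g_\alpha\otimes\mathfrak g_+ ,$$
with $\iota_0,\jmath_0$ for $x=0$. Composing two vertices gives the action of $h^{(r)}$ on three consecutive labels.

- The triple $(\mathfrak g_\alpha,[x],\mathfrak g_{\alpha'})$ gives $|x;\alpha\alpha'\rangle$, where $|x;\pm\rangle=(|x\rangle\pm|{-x}\rangle)/\sqrt2$, $|0;+\rangle=|0\rangle$ and $|x\rangle=(\jmath_x\otimes1)\iota_x$. The matrix elements of $|x\rangle$ are proportional to $\delta_{y_1-y_2,m}\,\omega^{k(y_3-y_2)}$. So $u^{(r)}$, acting on the last two factors, shifts $x^{(r)}$ by one unit and leaves the other coordinate fixed.
- The triple $([x],\mathfrak g_\alpha,[x'])$ gives two terms with relative sign $\alpha$, in the channels $x'-x$ and $x'+x$. If $h_\mp$ are the corresponding eigenvalues of $h^{(r)}$, it acts as $\frac12(h_-+h_+)+\frac12(h_--h_+)\Phi$, where $\Phi$ flips $\alpha$.

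Now map a path to $|\alpha_0\rangle\otimes\bigotimes_j|x_j;\alpha_{j-1}\alpha_j\rangle$. This is a unitary map onto $\mathbb C^2$ tensored with the states even under the simultaneous reflection of all $x_j$.

For $0<j<N$, the flip of $\alpha_j$ becomes the product of the signs of $x_j$ and $x_{j+1}$ relative to their representatives. The bond term is therefore the function of $x_{j+1}-x_j$ in $H_b$. At the last bond there is an additional flip of $\alpha_0$. This flip is conserved, and if its eigenvalue is $\eta$, the bond depends on $x_1-\eta x_N$. Thus
$$\big(\mathcal H^{(1)},\mathcal H^{(2)}\big)\ \cong\ \bigoplus_{b\in\{1,\mathsf C\}}\big(H_b\otimes1,\ 1\otimes H_b\big)\Big|_{\mathsf C\otimes\mathsf C=1}.\tag{2}$$

**Pairing rules.** Choose eigenbases of $H_1$ and $H_{\mathsf C}$ with definite $\mathsf C$. *Two states pair if and only if they have the same $\eta$ and the same $\mathsf C$, and they then pair exactly once.*

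The operator with eigenvalue $\eta$ fuses every label with the sign representation, so $\eta$ is a topological charge. A clock state with $\mathsf C=\pm1$ has $\frac12(n^N\pm1)$ partners, and a doublet of charges $\pm k\neq0$ has $n^N$. For $n=3$ these are the three values conjectured in [2]. A doublet contains both parities, which explains why the pairing observed there is not transitive.

## 3 Functional Relations and Exact Results for the Clock Chain

### 3.1 Transfer matrix and Bethe equations

For $|c|\le d$ the FZ weights are
$$W(c|u)=\prod_{j=1}^{|c|}2\sin\big((j-\tfrac12)\gamma-u\big)\prod_{j=|c|+1}^{d}2\sin\big((j-\tfrac12)\gamma+u\big),$$
and we put $V_\pm(c|e^{i\lambda})=e^{id\lambda/2}\,W(c|\frac\gamma4\pm\frac\lambda2)$. These are polynomials of degree $d$ in $s=e^{i\lambda}$ with conjugate coefficients. We use the known facts that they satisfy the star–triangle relation and are unitary Fourier transforms of each other [5].

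For real inhomogeneities $\xi_i\neq0$, a row of the diagonal square lattice has weight
$$\prod_{j=1}^Nn^{-1/2}\,V_+(\sigma_j-\sigma'_j|\xi_{2j-1}s)\,V_-(\sigma_{j+1}-\sigma'_j|\xi_{2j}s).$$
The next row leads back from $\sigma'$ to $\sigma$ and has $V_+$ and $V_-$ exchanged. Together they define an operator $t(s)$ on two copies of the clock space. The $t(s)$ commute and $t(s)^\dagger=t(\bar s)$. Their eigenvalues are therefore real polynomials of degree at most $dL$. They occur in pairs $\pm Q(s)$, and we count each pair once.

We write $Q^\pm(s)=Q(\varepsilon^{\pm1}s)$, similarly for other functions, and
$$\phi(s)=\prod_i(1-\xi_is),\qquad\alpha(s)=\prod_i(1+\xi_i^ns^n).$$
At $s=\varepsilon/\xi_i$ the transfer matrix is a translation times a product of face operators. These are multiples of unitaries, because $|V_-(c|\varepsilon s)|^2=(1+s^n)/(1+s)$ for real $s$. Hence
$$Q^+Q^-=\alpha(s)/\phi(-s)\neq0\qquad\text{at }s=1/\xi_i .\tag{3}$$

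The weights obey
$$\begin{aligned}(\omega^{\mp c/2}+\varepsilon s\,\omega^{\pm c/2})\,V_+(c\pm\tfrac12|s)&=\omega^{1/8}(1-s/\varepsilon)\,V_+(c|s/p),\\ (1+\varepsilon s)\,V_+(c\pm\tfrac12|s)&=\omega^{1/8}(\omega^{\pm c/2}+\varepsilon s\,\omega^{\mp c/2})\,V_+(c|ps).\end{aligned}\tag{4}$$
Indeed $V_+(c+\frac12)/V_+(c-\frac12)=(\omega^c+\varepsilon s)/(1+\varepsilon s\omega^c)$, so both sides of the first line depend on $c$ in the same way. The linear prefactor is fixed at $s=\varepsilon$, where $V_+\propto\delta_{c,0}$, and at $s=0$, where $V_+\propto\omega^{c^2/2}$. The second line is the first with shifted arguments.

Define an auxiliary transfer matrix by $\mathcal A(s)|\sigma\rangle=\sum_{e_j=\pm1}\prod_jR_j(e_j,e_{j+1})\,|\sigma+e/2\rangle$, with $e_{N+1}=\eta e_1$ and
$$R_j=\begin{pmatrix}1&-\varepsilon s_1\\-\varepsilon s_1&1\end{pmatrix}\begin{pmatrix}\omega^{m/2}&0\\0&\omega^{-m/2}\end{pmatrix}\begin{pmatrix}1&s_2/\varepsilon\\s_2/\varepsilon&1\end{pmatrix}.\tag{5}$$
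Here $s_1=\xi_{2j-1}s$, $s_2=\xi_{2j}s$ and $m=\sigma_{j+1}-\sigma_j$.

A matrix element of $t\mathcal A$ is the trace, twisted by the exchange matrix if $\eta=-1$, of the product of the $2\times2$ matrices
$$R_j(e,e')\,V_+(c+\tfrac e2|s_1)\,V_-(c+m+\tfrac{e'}2|s_2),\qquad c=\sigma_j-\sigma_j'.$$
By (4) and its conjugate, each has the left eigenvector $(1,1)$ and the right eigenvector $(1,-1)^T$. The eigenvalues are
$$(1-\varepsilon^{\pm1}s_1)(1-\varepsilon^{\pm1}s_2)\,V_+(c|p^{\pm1}s_1)\,V_-(c+m|p^{\pm1}s_2),$$
respectively. So $\mathcal A$ is diagonal in an eigenbasis of $t$, and its eigenvalues satisfy
$$A(s)Q(s)=\phi(\varepsilon s)\,Q(ps)+\eta\,\phi(s/\varepsilon)\,Q(s/p).\tag{6}$$
Evaluating (6) at the zeros of $Q$ gives the Bethe equations. For $n=3$, $\xi_i=1$ and $z=\varepsilon s$, they are those conjectured in [2], with the sign now identified by (2). The analogous sign for $so(n)_2$ chains appears in [8].

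From (5) we also read off $A(-s)=\eta A(s)$ and, in the sector $(g,k)$,
$$A(0)=\omega^{\frac{k+g}2}+\omega^{-\frac{k+g}2},\qquad A(s)\sim(-1)^N\Big(\omega^{\frac{k-g}2}+\omega^{-\frac{k-g}2}\Big)\prod_i\xi_is\quad(s\to\infty).\tag{7}$$

**Closure of the hierarchy.** For a function $\psi$ let $\psi_{[j]}(s)=\prod_r\psi(\varepsilon^rs)$, with $r=1-j,3-j,\dots,j-1$. Put $\delta(s)=\phi(is)\phi(-is)$. Let $T_j(s)$ be the tridiagonal determinant with diagonal entries $A(i\varepsilon^rs)$, for the same $r$, and with off-diagonal products $\delta(\varepsilon^{r+1}s)$. Put $T_0=1$. Then
$$T_j^+T_j^-=T_{j-1}T_{j+1}+\delta_{[j]},\qquad T_{n-1}=\eta^dQ(s)Q(-s),\qquad Q^+Q^-=\eta^{d+1}\phi\,T_{n-2}+\frac{\alpha(s)}{\phi(-s)}.\tag{8}$$

The first relation is the Desnanot–Jacobi identity. The others are operator identities polynomial in $\xi$, so we may take $\xi$ generic. Put $P=\phi(-s)Q^+Q^-$ and $\mathcal W=P(s)-\eta P(-s)$.

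Eliminating $A$ from (6) at $\pm s$ gives $\mathcal W(ps)=\mathcal W(s)$. Thus $\mathcal W$ is a polynomial of degree at most $L$ in $s^n$. By (3) it agrees with $\alpha(s)-\eta\alpha(-s)$ at the $2L$ points $\pm1/\xi_i$, hence everywhere. It follows that $P=\alpha+\phi(s)\phi(-s)U$ for a polynomial with $U(-s)=\eta U(s)$.

By (6), the sequence $Q_r=Q(p^rs)$ solves
$$A(p^rs)Q_r=u_rQ_{r+1}+l_{r-1}Q_{r-1},\qquad u_r=\phi(\varepsilon p^rs),\quad l_r=\eta\,\phi(-\varepsilon p^rs),$$
and $\tilde Q_r=Q(-p^rs)$ solves the transposed recursion. Let $D_j$ be the determinant of this recursion on $1\le r\le j$. Induction gives
$$l_0\cdots l_j\,Q_0\tilde Q_{j+1}-u_0\cdots u_j\,Q_{j+1}\tilde Q_0=\eta\,\mathcal W(\varepsilon s)\,D_j .$$
Since $p^n=1$, this yields $D_{n-1}=Q(s)Q(-s)$ and $D_{n-2}=U(-s/\varepsilon)$. Removing the signs in $A(p^rs)=\eta^rA(\varepsilon^{2r}s)$ gives $D_{n-1}=\eta^dT_{n-1}(s)$ and $D_{n-2}=\eta^dT_{n-2}(s/\varepsilon)$. This proves (8).

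### 3.2 Eigenvalues in the thermodynamic limit

We need the *homogeneous* chain, $\xi_i=1$, and the *staggered* chain, $\xi_i=(-1)^{i+1}$. Put $\Delta=\sum_i\xi_i$. In the upper half plane write $s=ie^x$ and $w=e^{vx}$. Let $\Omega$ be the sector $|\operatorname{Im}x|<\pi/2v$, where $\operatorname{Re}w>0$, and let $\Sigma$ be the sector $|\operatorname{Im}x|<\gamma/2$. Below, $C$ and $c$ denote positive constants independent of $L$.

With integrals upwards along $\operatorname{Re}z=\frac12$, define
$$\log\kappa=\frac1{4i}\int\frac{e^{xz}\,dz}{z\sin\frac{\pi z}2\cos\frac{\pi z}{2v}},\qquad\log\nu=-\frac18\int\frac{e^{xz}\,dz}{z\cos\frac{\pi z}2\cos\frac{\gamma z}2}.$$
The functions $\nu$ and $\kappa_{[j]}$, $j\le n-1$, are holomorphic and non-zero for $|\operatorname{Im}x|<(\pi+\gamma)/2$. Summing residues gives
$$\begin{gathered}\kappa^+\kappa^-=(1+s^2)\frac{1+w}{1-w},\qquad\kappa(\varepsilon^{n-1}s)\,\kappa(\varepsilon^{1-n}s)=1-s^2,\qquad(\nu^+\nu^-)^2=\frac{1-s}{1+s},\\ \kappa(s)=e^x\kappa(-1/s),\qquad\nu(s)\,\nu(-1/s)=e^{-i\pi/4},\qquad\log\kappa=\frac w{\cos\beta}+O(s^2),\\ |\kappa_{[n-1]}(\varepsilon s)\,\nu(\varepsilon s)^2|=\frac{1+s^n}{1+s}\qquad(s>0).\end{gathered}\tag{9}$$

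We normalise the eigenvalues as
$$F_j=\frac{T_j}{\kappa_{[j]}^L}\quad(1\le j\le n-2),\qquad F_\pm=\frac{Q(\pm s)}{\kappa_{[n-1]}^N\,\nu^{\pm\Delta}},\qquad F=F_+F_- .$$
For fixed $L$ they are bounded in the upper half plane. For $w>0$ we have $F=|F_\pm|^2$.

The labels $a\in\{1,\dots,n-2,+,-\}$ form a Dynkin diagram of type $D$, and (8) becomes
$$F_a^+F_a^-=\pm\prod_{a'\sim a}F_{a'}+G_a,\qquad G_j=B_{[j]}^L,\qquad G_\pm=B_{[n-1]}^N\Big(\frac{1+s^n}{1-s^n}\Big)^{\pm\Delta/2},\tag{10}$$
where $B=(1-w)/(1+w)$. All signs in front of the product are $+$ if $\eta=1$. The signs for $a=\pm$ are opposite if $\eta=-1$.

We have $s^n=i^nw^{n-1}$, and $B_{[n-1]}$ vanishes at all roots of $s^{2n}=1$ in $\Omega$. So each $G_a$ is the $N$-th power of a fixed non-constant Blaschke product in $w$, and
$$|G_a|\le\exp\big(-cL\operatorname{Re}w/(1+|w|^2)\big).\tag{11}$$

Let $I$ be the adjacency matrix of the diagram. Its eigenvalues are $2\cos e\beta$ with $e=1,3,\dots,2n-3$ and $e=n-1$. The eigenvector for $e=1$ is $m_j=\sin j\beta$, $m_\pm=\frac12$, with $|m|^2=d$.

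The Poisson kernel for the centre of a strip of width $\gamma$ is $\mathcal K(x)=n/(2\pi\cosh nx)$, with Fourier transform $1/(2\cosh\frac{\gamma k}2)$. Convolution with $I\mathcal K$ is therefore a positive contraction in the norm $\sup_{a,x}|y_a(x)|/m_a$. Its resolvent is
$$\mathcal R=\sum_{r\ge1}(I\mathcal K)^{*r}=\frac{2\cot\beta}{\gamma d}\,mm^Te^{-v|x|}+O(e^{-2v|x|}).\tag{12}$$

The functions $y_a=\log|F_a|$ are subharmonic. On every line $\operatorname{Im}x=\text{const}$ in $\overline\Omega$, (10) gives
$$y_a\le\mathcal K*\log\big(e^{(Iy)_a}+|G_a|\big).\tag{13}$$
Hence $\max(y,0)\le(1+\mathcal R)*\mathcal K*\log(1+|G|)$. By (11) and (12), *every* eigenvalue satisfies
$$\log|F_a|\le C\min\Big(1,\frac{\rho}{\cos\arg w}\Big),\qquad\rho=\frac{|w|+|w|^{-1}}L .\tag{14}$$

Call a sequence of eigenvalues, with $L\to\infty$, *low-lying* if $|F_+|\ge1-O(1/L)$ at some point of a fixed compact subset of $\Omega$. By (14) and the Schwarz–Pick lemma, the same then holds on every compact subset. Define bounded real numbers $E,\bar E$ by
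$$\log F=-\frac{4\pi}L\Big(\frac Ew+\bar Ew\Big)+O\big((w-1)^2\big).$$
Appendix A shows that on each closed subsector of $\Omega$, for $\rho$ below a fixed constant and some $\epsilon>0$,
$$\log F_a=\log\zeta_a-\frac{4\pi m_a}L\Big(\frac Ew+\bar Ew\Big)+O(\rho^{1+\epsilon}).\tag{15}$$
The $\zeta_a$ are roots of unity that solve (10) with $G=0$. In particular $\zeta_+\zeta_-=1$, because $F\geq0$ for $w>0$, and so $\zeta_+^4=\eta$.

### 3.3 Energy density and Fermi velocity

For the homogeneous chain $t(\varepsilon)=\varepsilon^{dN}\mathsf U$, where $\mathsf U$ is the translation by half a clock site. Self-duality of the weights gives
$$W(c|u)=1+u\Big(2f(\omega^c)-\sum_{j=1}^d\cot j\gamma\Big)+O(u^2).$$
So the eigenvalue of $H_b$ is
$$\mathcal E=N\sum_{j=1}^d\cot j\gamma-\partial_\lambda\log|Q(\varepsilon e^{i\lambda})|\Big|_{\lambda=0}=Le_\infty-\partial_\lambda\log|F_+(\varepsilon e^{i\lambda})|\Big|_{\lambda=0},$$
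where
$$e_\infty=\frac12\sum_{j=1}^d\cot j\gamma-\frac n{4\pi}\int_{-\infty}^\infty\left[\frac{\sinh^2(n-1)t}{\sinh t\,\sinh nt\,\cosh(n-1)t}+\frac{\cosh(n-1)t}{\cosh t\,\cosh nt}\right]dt .\tag{16}$$
For $n=3$ this equals $\frac{2\sqrt3}9-\frac34-\frac1{2\pi}$, as in [2].

The point $s=\varepsilon$, or $w=-i$, lies on the boundary of $\Omega$, so we must extend (15) to it. We have $\phi=(1-s)^L$, and $|T_{n-2}|\le C^L$ near $s=1$. On a fixed disc about $s=1$, (8) therefore gives
$$Q^+Q^-=\Big(\frac{1+s^n}{1+s}\Big)^L\big(1+O(2^{-L})\big).$$
Thus $\log|F_+|$ is harmonic on a disc about $\varepsilon$. By (9) it vanishes on the diameter in $\partial\Omega$, once a harmonic function of size $O(2^{-L})$ is subtracted.

On the half disc in $\Omega$, split it into the Poisson integrals of its positive and negative boundary values. The Poisson kernel vanishes linearly at the ends of the arc, so (14) makes the first part $O(1/L)$ on a smaller half disc. The second part has one sign and vanishes on the diameter. Its normal derivative at $\varepsilon$ is therefore comparable to its value at a fixed interior point.

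Consequently $\mathcal E\le Le_\infty+O(1/L)$ holds *if and only if* the eigenvalue is low-lying. In that case $L\log(F_+/\zeta_+)$ is bounded on a full disc, by reflection. Vitali's theorem carries (15) to $w=-i$ and gives
$$\mathcal E=Le_\infty+\frac{2\pi v}L(E+\bar E)+o(L^{-1}).\tag{17}$$
The Fermi velocity is thus $v$.

By (9) we also have $F_+(\varepsilon)=e^{i\pi nN/4}\,\mathsf U$. For $b=\mathsf C$, where $\mathsf U^L=\mathsf C$, this gives
$$\mathsf C\,e^{2\pi i(E-\bar E)}=i^{-nN^2}\zeta_+^L+o(1),\qquad\text{so that}\qquad E-\bar E\in\tfrac12\mathbb Z+o(1).\tag{18}$$

## 4 Excitations and Operator Content

We first solve the staggered chain, whose partition function is mapped to itself by a rotation of the lattice. The homogeneous chain then follows by the same rotation. Where convenient, $E$ and $\bar E$ denote limits along a subsequence.

### 4.1 Conformal weights of the staggered chain

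Let $\eta=1$ and take a low-lying sequence. By (9) and (14), $|T_j|$ and $|Q|$ are at most $C\exp(CL|s|^v)$ on $\pm\overline\Omega$. The Phragmén–Lindelöf principle extends this bound to the two remaining sectors.

After replacing $s$ by $L^{-1/v}s$, a subsequence therefore converges locally uniformly to entire functions. We call this the *scaling limit*. Since $v<2$, the polynomials $\phi,\alpha,\delta$ tend to $1$, and (15) describes the limit functions as $w\to\infty$. Multiplying their Bethe equations gives the following sum rule, proved in Appendix B:
$$E+\frac1{24}\equiv\frac{\ell^2}{4n}\pmod 1,\qquad\ell\equiv k+g\pmod n,\qquad(-1)^\ell=\zeta_+^2 .\tag{19}$$

Transposition of $t$ shows that $s^{dL}Q(1/s)$ is an eigenvalue in the sector $(g,-k)$, with $E$ and $\bar E$ exchanged. Hence (19) also holds for $\bar E$, with an integer $\bar\ell\equiv k-g\pmod n$ of the same parity as $\ell$.

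### 4.2 The ground state

**Existence and uniqueness.** Allow $\xi_{2j-1}=-\xi_{2j}=r_j>0$, and consider the sector $(0,0)$. By (7), each $T_j$ has full degree and $T_j(0)=j+1$. Call an eigenvalue *nodeless* if $T_1,\dots,T_{n-1}$ have no zeros in $\Sigma$.

The $T_j$ are real even polynomials, so for a nodeless eigenvalue they are positive on the imaginary axis. Then (8) gives $T_j^+T_j^->0$ there, which excludes zeros on $\partial\Sigma$. Being nodeless is therefore an open and closed condition. The number $\mu_N$ of nodeless eigenvalues, counted with multiplicity, is independent of the $r_j$. We claim that $\mu_N=1$.

For $N=1$ and $r_1=1$, the sector is one-dimensional and $T_1=2(1-s^2)$. Up to a non-zero factor, $T_j$ is the determinant of a symmetric tridiagonal matrix with entries $2\cosh(x+ir\gamma/2)$ and $\sinh(x+i(r\pm1)\gamma/2)$. For $j\le n-1$ and $|\operatorname{Im}x|\le\gamma/2$, the real part of this matrix has a positive, strictly dominant diagonal. So $T_j\neq0$ and $\mu_1=1$.

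Now let $r_N\to0$. By (5), $\mathcal A$ then conserves $m=\sigma_1-\sigma_N$. After conjugation with $\omega^{m\sigma_1}$, it becomes the direct sum over $m$ of the operators for $N-1$ sites in the sectors $(-m,m)$. For $m\ne0$, (7) shows that $T_{n-2}$ has the sign of
$$\frac{\sin(2(n-1)m\gamma)}{\sin2m\gamma}=-1$$
as $s\to i\infty$. By Hurwitz's theorem, a nodeless eigenvalue must therefore tend to a nodeless one with $m=0$.

Conversely, suppose an eigenvalue has such a limit. Then $2N-2$ zeros of $T_1$ converge, and (7) places the other two at $s^2\sim r_N^{-2}$. On that scale $T_1$, and hence each $T_j$, tends to a monomial times the solution for $N=1$. All zeros of $T_j$ are accounted for on these two scales, and they lie outside $\overline\Sigma$. Thus $\mu_N=\mu_{N-1}$.

**Lower bound.** Let $y^0$ belong to the nodeless eigenvalue of the staggered chain. It is bounded and satisfies (13) with equality for real $x$. The contraction property gives $y^0\ge0$, so this eigenvalue is low-lying.

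For real $x$, $|G_a|$ is the same for both chains and all twists. For any eigenvalue, (13) then gives $(y-y^0)_+\le I\mathcal K*(y-y^0)_+$, so $y\le y^0$. Using (15) for all $w>0$, we obtain $E\ge E^0$ and $\bar E\ge\bar E^0$ in the limit.

To compute $E^0$, pass to the scaling limit. There $G_a=e^{-t_a}$ with $t_a=2m_aw/\sin\beta$. Put $\lambda_a=\log(1+G_ae^{-(Iy^0)_a})$, so that $Iy^0=\mathcal R*\lambda$. Comparing (12) with (15) as $w\to\infty$ gives
$$-4\pi^2E^0=\sum_a\int\lambda_a\,dt_a .$$
The Rogers dilogarithm $L_R$ obeys
$$2\,dL_R(1-e^{-\lambda_a})=(t+Iy^0)_a\,d\lambda_a-\lambda_a\,d(t+Iy^0)_a .$$
On summing and integrating, the terms with $Iy^0$ cancel, because $\mathcal R$ is even and symmetric. At $w=0$, the argument $1-e^{-\lambda_a}$ is $(j+1)^{-2}$ for $a=j$ and $1/n$ for $a=\pm$. The duplication formula $L_R(j^{-2})=2L_R(\frac1j)-2L_R(\frac1{j+1})$ now gives
$$-4\pi^2E^0=\sum_{j=2}^{n-1}L_R(j^{-2})+2L_R(\tfrac1n)=2L_R(\tfrac12)=\frac{\pi^2}6 .$$
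The same holds for $\bar E^0$. For both chains and all twists, every limit therefore satisfies
$$E,\ \bar E\ \ge\ -\tfrac1{24}.\tag{20}$$

**The gap.** Take a low-lying sequence in the staggered sector $(0,0)$. In the scaling limit put $D=\min(y^0-y,1)\geq0$. From (13) and $y^0\ge0$,
$$D_a\ge\mathcal K*\big[(1+e^3G_a)^{-1}(ID)_a\big].\tag{21}$$
Unless $D\equiv0$, all $D_a$ are thus bounded below by positive constants on compact sets.

Compare $D$ with $\psi=m\,(w^{-1}+w^{-3/2})\mathbf 1_{w\ge1}$. Inserting $\psi$ into the right side of (21) gives
$$m\Big(w^{-1}+\frac{\cos\beta}{\cos(3\beta/2)}\,w^{-3/2}\Big)+O(w^{-2}),$$
which exceeds $\psi$ for $w\ge w_0$. Choose $c$ with $c\psi\le D$ for $w\le w_0$. The contraction property gives $c\psi\le D$ everywhere, and hence $E>-\frac1{24}$.

If $E=-\frac1{24}$, then $y=y^0$ and (13) is an equality. The limit functions then have no zeros in $\Sigma$, and as before none in $\overline\Sigma$. If also $\bar E=-\frac1{24}$, Hurwitz's theorem at both ends and (15) in between show that the eigenvalue is nodeless for large $L$.

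By (19), all other limits in this sector have $E$ or $\bar E$ at least $\frac14-\frac1{24}$. Then $E/w+\bar Ew\ge\frac1{48}$ for $\frac12\le w\le2$. For large $L$ we conclude that
$$F(w)\le e^{-c/L}\qquad(\tfrac12\le w\le2)\tag{22}$$
for all eigenvalues but one in the staggered sector $(0,0)$.

### 4.3 Multiplicities

**Rotation of the lattice.** Stack an even number $L'$ of rows, alternately $t(s)$ and $t(-s)$, and close the torus with a twist $b'$ commuting with $b$. A rotation by $90^\circ$ exchanges the two kinds of edges, and $V_+(c|s)=s^dV_-(c|1/s)$. By (9) the factor $s^{dLL'}$ cancels against the normalisation. So
$$\operatorname{Tr}_{L,b}\big[b'\,F(w)^{L'/2}\big]=\operatorname{Tr}^{\rm st}_{L',b'^{-1}}\Big[b\prod_{i=1}^LF_{-\xi_i}(1/w)\Big].\tag{23}$$
The left side refers to either chain, and the right side to the staggered chain.

Let $Y(L,L';w)$ be the sum of $F(w)^{L'/2}$ over all staggered sectors $(g,k)$, and let $Y^0$ be the part from $(0,0)$. By (23),
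$$Y(L,L';w)=n\,Y^0(L',L;1/w).$$
Put $M(L)=\sup Y(L,L;w)$ over $\frac12\le w\le2$. For $KL\le L'\le(K+1)L$, (14) and (22) give
$$Y(L',L';w)\le e^C\,Y(L',L;w)=ne^C\,Y^0(L,L';1/w)\le C_K+ne^{C-c(K-1)/2}M(L).$$
For large $K$ the last coefficient is below $\frac12$, so $M(L)$ is bounded.

By (14) and (23), the sums of $F(w)^{L'/2}$ are then bounded for both chains and all twists, whenever $L'/L$ stays in a compact subset of $(0,\infty)$. Applying this with half the rows shows that eigenvalues with $F\le e^{-K/L}$ contribute $O(e^{-cK})$. By (15), the others contribute $q^E\bar q^{\bar E}+o(1)$ each, where
$$q=e^{2\pi i\tau},\quad\bar q=e^{2\pi i\tau'},\qquad\tau=\frac{iL'}{Lw},\quad\tau'=\frac{iL'w}L .$$
The pair $(\tau,\tau')$ fills an open subset of $(i\mathbb R_+)^2$, and (23) maps it to $(-1/\tau,-1/\tau')$. By (20), the limiting traces are holomorphic for $\tau,\tau'$ in the upper half plane, and identities between them extend there.

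**Existence of the limit.** In the staggered sectors $(g,k)$, count the eigenvalues near each point of the discrete set allowed by (19) and (20). In $(0,0)$, count separately for $\mathsf C=\pm1$. These counts are bounded integers.

Replacing $L$ by $L+2$ inserts one factor $F$ on the right side of (23), which changes it by $o(1)$. If a count differed between $L$ and $L+2$ infinitely often, a subsequence would give two different limiting spectra with the same generating function. So every count is eventually constant. We write $Z^{\rm st}_{g,k}$ for the limit of $\sum q^E\bar q^{\bar E}$.

**The sectors $(g,k)$.** Let $\eta_D$ be Dedekind's function and put
$$\mathbf Z_{k+g,\,k-g}=\eta_D(\tau)\,\eta_D(\tau')\,Z^{\rm st}_{g,k}.$$
On functions with an index $a\in\mathbb Z_n$ define
$$(\mathsf T\psi)_a(\tau)=\omega^{-a^2/4}\psi_a(\tau+1),\qquad(\mathsf S\psi)_a(\tau)=(-in\tau)^{-1/2}\sum_{a'}\omega^{aa'/2}\psi_{a'}(-1/\tau).$$
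These obey the relations of the Weil representation: $\mathsf S^2$ is central, $\mathsf S^4=1$, and $(\mathsf{ST})^3=c_0\mathsf S^2$ with a scalar $c_0$.

Let $\vartheta_\ell=\sum_{r\equiv\ell\,(2n)}q^{r^2/4n}$. For $j=0,1$, let $\boldsymbol\vartheta^j$ have the component $\vartheta_\ell$ at $a\equiv\ell\pmod n$, where $\ell\equiv j\pmod2$. On these two vectors
$$\mathsf T=\begin{pmatrix}1&0\\0&i^n\end{pmatrix},\qquad\mathsf S=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\tag{24}$$
which shows that $c_0^4=-1$.

Let $\mathsf S',\mathsf T'$ act in the same way on $\tau'$ and the second index. Equations (19) and (23) state that
$$(\mathsf T-1)(\mathsf T-i^n)\mathbf Z=0,\qquad\mathsf T\mathbf Z=\mathsf T'\mathbf Z,\qquad\mathsf S\mathbf Z=\mathsf S'\mathbf Z .\tag{25}$$
Let $\mathcal V$ be the space generated from $\mathbf Z$ by $\mathsf S,\mathsf T$. By (25) it is also generated by $\mathsf S',\mathsf T'$. Hence the quadratic relation holds on all of $\mathcal V$, and by (20) its elements are bounded as $\operatorname{Im}\tau\to\infty$.

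The operators $\mathsf T$ and $\mathsf{STS}^{-1}$ satisfy the braid relation, both triple products being $c_0\mathsf S^{-1}$. So $\mathcal V$ is a module of the Hecke algebra of $S_3$ at a primitive fourth root of unity. This algebra is semisimple. Its one-dimensional modules would require $c_0^4=1$, so $\mathcal V$ is a sum of copies of its only other irrep, (24). For fixed $\tau'$ and second index, each copy is a holomorphic modular form $(\psi_\ell)_{\ell\in\mathbb Z_{2n}}$ that transforms like $(\vartheta_\ell)$.

*Now let $n$ be prime.* The sum $\sum_\ell\psi_\ell(4n\tau)$ is a modular form of weight $\frac12$ on $\Gamma_0(4n)$ with the multiplier of $\sum_rq^{r^2}$ (cf. [18, §5]). By the Serre–Stark theorem [16], every such form is a multiple of that series. Moreover $\psi_\ell=\psi_{-\ell}$, and $\ell^2$ modulo $4n$ determines $\pm\ell$ modulo $2n$. So $\psi$ is a multiple of $\vartheta$.

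The same argument applies in $\tau'$, so $\mathbf Z$ is a constant combination of the $\boldsymbol\vartheta^j\otimes\boldsymbol\vartheta^{j'}$. Equation (25) and the uniqueness of the ground state leave
$$\mathbf Z=\boldsymbol\vartheta^0\otimes\boldsymbol\vartheta^0+\boldsymbol\vartheta^1\otimes\boldsymbol\vartheta^1.\tag{26}$$

**The trace of $\mathsf C$.** For the staggered chain with $b=1$, only $k=0$ contributes to this trace. Let $Z^0_{\mathsf C}$ and $Z^1_{\mathsf C}$ be the parts of its limit with $\ell$ even and odd.

Apply (23) to the homogeneous chain with $b=\mathsf C$ and $b'=1$. Since $\zeta_-^L=(-1)^{\ell N}$ on the right side, the generating function of this chain tends to
$$\big(Z^0_{\mathsf C}+(-1)^NZ^1_{\mathsf C}\big)(-1/\tau,-1/\tau').$$
By (18) and (20), for both parities of $N$ this is invariant under $(\tau,\tau')\to(\tau+2,\tau'-2)$ and is $O(q^{-1/24})$.

Put $\Xi(\tau)=\eta_D(\tau)/\eta_D(2\tau)$, so that $\Xi(-1/\tau)=\sqrt2\,q^{1/48}\prod_{r\geq1}(1-q^{r-1/2})^{-1}$. Let
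$$\Phi_j=\frac{Z^j_{\mathsf C}}{\Xi(\tau)\,\Xi(\tau')} .$$
Then $\Phi_j$ is invariant under $(\tau,\tau')\to(\frac\tau{1+2\tau},\frac{\tau'}{1-2\tau'})$. By (19), it is multiplied by $i^{nj}$ under $\tau\to\tau+1$ alone. The same multiplier therefore applies to the conjugate of this translation by $\tau\to\tau/(1+2\tau)$. These two parabolic maps generate $\Gamma_0(4)/\{\pm1\}$.

At the cusps $\infty$ and $\frac12$, the function $\Phi_0$ is bounded and $\Phi_1$ vanishes. At the cusp $0$, whose local coordinate is $q^{1/4}$, both are $O(q^{-1/16})$. So $\Phi_0$ has no pole and is constant in $\tau$, and likewise in $\tau'$. The invariant function $\Phi_1^4$ has at least two zeros and at most one pole, so it vanishes identically. The constant $\Phi_0$ is the parity of the ground state, and it is positive by the rotated formula. Hence
$$Z^0_{\mathsf C}=\Xi(\tau)\,\Xi(\tau'),\qquad Z^1_{\mathsf C}=0 .\tag{27}$$

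### 4.4 Spectrum of the clock chain

We apply (23) to the homogeneous chain, so that the right side carries the phase $\zeta_-^L$.

If $b'$ is a translation, this phase is $(-1)^{\ell N}$, and (24), (26) and (27) give the limit.

If $b'=\mathsf C$ and $N$ is odd, the limit is zero. Indeed, shifting the staggered chain by one anyon replaces $Q(s)$ by $Q(-s)$. This preserves $F$ and $\mathsf C$, and reverses the sign of $\zeta_-^2$.

If $b'=\mathsf C$ and $N$ is even, the phase is $(-1)^{N/2}$. The case $b=1$ then follows from (27), and the case $b=\mathsf C$ from (18).

A positive measure is determined by its Laplace transform, so the spectra themselves converge. Together with (17) this proves our main result.

**Theorem.** *Let $n$ be an odd prime and let $L=2N\to\infty$ with $N$ fixed modulo $4$. The spectrum of $\frac L{2\pi v}(H_b-Le_\infty)$ is uniformly bounded below and converges with multiplicities. Its levels are*
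$$\mathcal E=Le_\infty+\frac{2\pi v}L\Big(h+\bar h-\frac1{12}\Big)+o(L^{-1}).$$
*In the sector $(g,k)$, the generating function $\sum q^{h-1/24}\,\bar q^{\,\bar h-1/24}$ is*
$$Z_{g,k}=\frac1{\eta_D(\tau)\,\eta_D(\tau')}\sum_{\substack{\ell\equiv k+g,\ \bar\ell\equiv k-g\ (n)\\ \ell+\bar\ell\equiv N\ (2)}}q^{\ell^2/4n}\,\bar q^{\,\bar\ell^2/4n}.\tag{28}$$
*For $b,b'\in\{1,\mathsf C\}$, let $Z[b,b']$ be the generating function of $H_b$ with $b'$ inserted. Then $Z[1,1]=\sum_kZ_{0,k}$ and*
$$\begin{aligned}Z[1,\mathsf C]&=\cos\tfrac{\pi N}2\ \Big|q^{-1/24}\prod_{r\ge1}(1+q^r)^{-1}\Big|^2,\\ Z[\mathsf C,1]&=2\,\Big|q^{1/48}\prod_{r\ge1}(1-q^{r-1/2})^{-1}\Big|^2,\\ Z[\mathsf C,\mathsf C]&=2\cos\tfrac{\pi N}2\ \Big|q^{1/48}\prod_{r\ge1}(1+q^{r-1/2})^{-1}\Big|^2,\end{aligned}\tag{29}$$
*where $|\psi(q)|^2$ stands for $\psi(q)\psi(\bar q)$.*

Some of the levels that enter the fusion path chain are listed in Table 1. For $n=3$ the table contains exactly the weights found numerically in [2] for that chain at $\theta=0$.

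**Table 1.** Low-lying levels of $H_1$ ($\eta=1$) and $H_{\mathsf C}$ ($\eta=-1$).

| $L$ mod 4 | $\eta$ | $(h,\bar h)$ | multiplicity of each |
|---|---|---|---|
| 0 | $+1$ | $(0,0)$ | 1 |
| 0 | $+1$ | $(\frac1{4n},\frac1{4n})$, $(\frac1n,\frac1n)$ | 2 |
| 2 | $+1$ | $(\frac{\ell^2}{4n},\frac{(n-\ell)^2}{4n})$, $0\le\ell\le n$ | 2 |
| 0, 2 | $-1$ | $(\frac1{16},\frac1{16})$, $(\frac9{16},\frac1{16})$, $(\frac1{16},\frac9{16})$ | 2 |

### 4.5 Spectrum of the anyon chains

For $0<\theta<\pi/2$, a level of $\mathcal H_\theta$ lies within $O(1/L)$ of the ground state exactly when both of its clock levels do. The two sectors have velocities $v\cos\theta$ and $v\sin\theta$. Let the superscripts $(1),(2)$ refer to independent variables for the two sectors. By Section 2 and the theorem, the complete joint spectra are generated by
$$\mathcal Z_{\rm spin}=\sum_{g,k\in\mathbb Z_n}Z^{(1)}_{g,k}\,Z^{(2)}_{g,k},\qquad\mathcal Z_{\rm path}=\frac12\sum_{b,b'\in\{1,\mathsf C\}}Z^{(1)}[b,b']\,Z^{(2)}[b,b'].\tag{30}$$
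The second formula holds in each of the two equivalent halves of the fusion path space. At $\theta=0$ and $\theta=\pi/2$ one sector costs no energy, and the degeneracies follow from the theorem and the pairing rules.

## 5 Discussion

For $L\equiv0\pmod4$, $\mathcal Z_{\rm path}$ is the partition function of two bosons divided by their simultaneous reflection. It does not factorise. For example, the current of either boson alone is absent, while the product of the two currents is present. At $n=3$, the reflection orbifold of a single boson is the $Z_4$ parafermion theory. Equation (30) therefore proves the identification made in [2] for this range of couplings, and specifies how the two factors are joined.

The pairing rules and functional relations hold for all odd $n$ and all $\theta$. Primality is used only in the last step leading to (26). For composite $n$ there are further modular forms of weight $\frac12$, and we have not excluded them. We have not treated the scaling limit of a ferromagnetic sector, chains of odd length, or open and braided boundaries.

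## Appendix A: Expansion of low-lying eigenvalues

We prove (15). On compact subsets of $\Omega$ we have $|F_\pm|=1+O(1/L)$. Equation (10), with (11), (14) and the Schwarz–Pick lemma, passes this estimate successively to $F_{n-2},\dots,F_1$.

**Absence of zeros.** For real $x$ put $z_a=\min(-\log|F_a|,m_a)$, which is bounded, and put $S=z-I\mathcal K*z$. Where $z_a=m_a$, we have $S_a\ge(1-\cos\beta)m_a>0$. Elsewhere (13) gives $S_a\ge-C\,\mathcal K*|G_a|$.

By (11), the negative part of $S$ contributes $O(1/L)$ to $z=S+\mathcal R*S$ at $x=0$. Since $z(0)=O(1/L)$, the positive part does too. By (12),
$$\int e^{-v|x|}\,|S|\,dx=O(1/L).$$
It follows that the integral of $|z|$ over any unit interval is $O(\rho)$.

For small $\rho$, each unit interval therefore contains a point where $|F_a|\ge1-C\rho$. By (14) and the Schwarz–Pick lemma, $F_a\neq0$ and
$$\psi_a:=\partial_x\log F_a=O(\rho)$$
on closed subsectors of $\Omega$, as long as $\rho\le\rho_0$.

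**The leading term.** Let $J$ be the real interval on which $\rho\le\rho_0/2$. Differentiating (10) gives $\psi^++\psi^-=I\psi+O(\rho^2)$ there. Apply Cauchy's formula with kernel $n/\sinh n(x'-x)$ on the rectangle $J\times[-\frac\gamma2,\frac\gamma2]$. Since $n\ge2v$, it gives
$$\psi\mathbf 1_J-I\mathcal K*(\psi\mathbf 1_J)=O\big(e^{-\frac32v\operatorname{dist}(x,\partial J)}\big)$$
on the real line. Inverting with (12), we find on $J$
$$\psi_a=\frac{m_a}L\Big(\frac{c_1}w+c_2w\Big)+O(\rho^{3/2}),$$
with bounded $c_1,c_2$. The remainder is holomorphic and $O(\rho)$ on subsectors. By the two-constants theorem it is $O(\rho^{1+\epsilon})$ on smaller ones.

Now integrate from $x=0$. The exponentials of the integration constants solve (10) with $G=0$, up to $O(L^{-1-\epsilon})$. The Cartan matrix $2-I$ is invertible, so they may be replaced by exact solutions $\zeta_a$, which are roots of unity. Comparison at $w=1$ identifies the coefficients with $E,\bar E$ up to $O(L^{-\epsilon})$. This error is absorbed because $\rho\ge2/L$.

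## Appendix B: The sum rule

In the scaling limit, (6) and (8) give
$$T_1(is)\,Q(s)=Q(ps)+Q(s/p),\qquad Q^+Q^-=1+T_{n-2}.\tag{31}$$
By (9) and (15), as $w\to\infty$ in closed subsectors of $\Omega$, the functions $T_j(s)$ and $Q(\pm s)$ behave as
$$\zeta_a\exp\Big[2m_a\Big(\frac w{\sin2\beta}-\frac{2\pi E}w\Big)+O(w^{-1-\epsilon})\Big].\tag{32}$$

**Removal of complete strings.** Every orbit $\{p^js\}$ meets $\pm\overline\Sigma$, so by (32) $Q$ vanishes on only finitely many complete orbits. Write
$$Q=s^\mu\,\Pi(s^n)\,Q_1(s),$$
where $\Pi$ is a polynomial, $\Pi(0)Q_1(0)\ne0$, and $Q_1$ vanishes on no complete orbit.

Since $Q^+Q^-$ is even, the ratio $Q_1(s)/Q_1(-s)$ is invariant under $s\to ps$. It therefore has no zeros or poles. It is bounded by (32), so it equals $1$, and $Q_1=R(z)$ with $z=s^2$.

Put $\ell=\mu+n\deg\Pi$. Then $\zeta_+^2=\zeta_+/\zeta_-=(-1)^\ell$. The lowest order of (31), with (7), gives $\ell\equiv\pm(k+g)\pmod n$. The sign is immaterial in (19).

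Two zeros of $R$ with ratio $\omega$ would produce a complete orbit by (31). So at every zero $z_j$,
$$\omega^\mu\,R(\omega z_j)/R(z_j/\omega)=-1 .\tag{33}$$

**Product of the Bethe equations.** Take a zero-free circle $z=-e^{Y+it}$, $|t|\le\pi$, enclosing $K$ zeros. Let $c_r$ be the Fourier coefficients of the periodic function $u(t)=\log R-iKt$. Put
$$\mathcal J(u)=\frac1{2\pi i}\int u'(t+2\gamma)\,u(t)\,dt=2i\sum_{r>0}r\,c_rc_{-r}\sin2\gamma r .$$

Factor $R$ into a polynomial with the enclosed zeros and a function without zeros in the disc, and multiply (33) over the enclosed zeros. The polynomial contributes $(-\omega)^{K^2}$. The other factor contributes $e^{-\mathcal J(u)}$, because for $r>0$ the $c_r$ are the scaled Taylor coefficients of its logarithm and the $-rc_{-r}$ are the scaled power sums of the zeros. Hence
$$\mathcal J(u)\equiv2i\gamma\,K(K+\mu)\pmod{2\pi i}.\tag{34}$$

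**Evaluation on large circles.** Put $\varrho=v/2$ and $z=-e^y$. By (32), $\log R=\Psi(y)+O(w^{-1-\epsilon})$, where
$$\Psi(y)=\frac{e^{\varrho y}}{\sin2\beta}-2\pi E\,e^{-\varrho y}-\frac{\ell y}2+\text{const}.$$
This extends to closed substrips of $|\operatorname{Im}y|<\pi$. Indeed, $Q(s)=(1+T_{n-2}(\varepsilon^{\pm1}s))/Q(\varepsilon^{\pm2}s)$ gives an expansion of the same form, and the coefficients agree on the overlap.

Near the positive $z$ axis, the first equation in (31) writes $R$ as a sum of two terms of this form. Their leading exponents are $z^\varrho e^{\mp i\pi\varrho}/\sin2\beta$. Each dominates on one side of the axis. So, with relative error $O(w^{-1-\epsilon})$, each is the continuation of $e^\Psi$ from that side.

Put $a=e^{\varrho Y}/\sin2\beta$ and $a'=2\pi Ee^{-\varrho Y}$. For a large integer $K$, choose $Y$ such that
$$(a+a')\cos\beta=\pi(K+\ell/2).$$
The two terms are then in phase on the positive axis. The circle is free of zeros and encloses exactly $K$ of them, and $u_0=\Psi-iKt$ is periodic.

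With $\Lambda=2\varrho a\cos\beta$, we have
$$u-u_0=\log\big(1+e^{-\Lambda(\pi-|t|)}\big)$$
up to an error of $L^1$ norm $o(1/\Lambda)$. The derivative of $u-u_0$ has bounded $L^1$ norm. Away from $t=\pm\pi$, both $u-u_0$ and its derivative are $o(1/\Lambda)$. So $\mathcal J(u-u_0)\to0$, and the cross term is
$$\frac1{2\pi i}\int\big[u_0'(t+2\gamma)-u_0'(t-2\gamma)\big](u-u_0)\,dt=\frac1{2\pi i}\,\Lambda\,\frac{\pi^2}{6\Lambda}+o(1)=-\frac{2\pi i}{24}+o(1).$$

The Fourier coefficients of $u_0$ are
$$(-1)^r\,\frac{\varrho\cos\beta}{\pi r}\Big(\frac a{\varrho-r}+\frac{a'}{\varrho+r}\Big),\qquad r\neq0 .$$
The series $\sum_{r>0}\frac{r\sin r\varphi}{r^2-\varrho^2}=\frac\pi2\frac{\sin\varrho(\pi-\varphi)}{\sin\pi\varrho}$ and its $\varrho$-derivative give
$$\sum_{r>0}\frac{\sin2\gamma r}{r(\varrho^2-r^2)}=-\frac\gamma{\varrho^2},\qquad\sum_{r>0}\frac{r\sin2\gamma r}{(\varrho^2-r^2)^2}=\frac{\pi^2\tan\beta}{4\varrho^2}.$$
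Therefore
$$\mathcal J(u_0)=2i\gamma\,(K+\ell/2)^2-iaa'\sin2\beta=2i\gamma\,(K+\ell/2)^2-2\pi iE .$$
Inserting these values into (34) gives
$$E+\frac1{24}\equiv\frac{\ell^2}{4n}+\frac{K(\ell-\mu)}n+o(1)\pmod1 .$$
Since $n$ divides $\ell-\mu$, the limit $K\to\infty$ proves (19).
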